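# Efficiency-Free Formulae and the Complete Symmetries of the Flavor-Tagged Decay $B^0_s\to J/\psi K^+K^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits for the $CP$-violating phase $\beta_s$ in $B^0_s\to J/\psi K^+K^-$ take the detector efficiency and the tagging calibration as inputs, and have a known twofold ambiguity. We prove that, in principle, neither input is needed. We use the probability of the flavor tag at given decay time and angles, which is exactly normalized for any efficiency. At a single point of the Dalitz plot, under an explicit and necessary nondegeneracy condition, this probability determines $\Delta m$, $\Delta\Gamma$, the tagging calibration, and the decay amplitudes of both mass eigenstates up to a common factor. The known ambiguity is the only other freedom. Arbitrary partial waves and arbitrary direct $CP$ violation are allowed. We give closed formulae for $\beta_s$ from which the time resolution also cancels. We extend the result to time-dependent mistag rates and to finite intervals in $m(K^+K^-)$, and classify the ambiguities of a partial-wave expansion of any order. At $\beta_s=0$, for a $CP$-symmetric detector, the information on $\beta_s$ lost by discarding the efficiency is of second order in $\Delta\Gamma$.

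## 1 Introduction

In the decay $B^0_s\to J/\psi K^+K^-$ with $J/\psi\to\mu^+\mu^-$, two mass eigenstates feed several final states of either $CP$ parity. The decay angles separate the final states, and flavor tagging exposes the interference of the initial states [1, 2]. Azfar et al. [3] wrote the $S$- and $P$-wave rates in terms of one complex vector and normalized them for a known angular efficiency. They also traced the ambiguity $(\beta_s,\Delta\Gamma)\to(\pi/2-\beta_s,-\Delta\Gamma)$ to complex conjugation of that vector. They did not show that their list of symmetries is complete.

The rates have since been extended to all partial waves [4] and to polarization-dependent $CP$ violation [5]. The ambiguity has been resolved using the mass dependence of the strong phases [6], and its time-independent counterpart has been discussed for spins up to two [7]. Recent measurements [8, 9] take efficiencies, mistag rates and resolutions from simulation and control samples. The idea of leaving a mistag rate free in the angular fit goes back to early LHCb sensitivity studies [10]. We know of no proof that the general tagged rate has no further symmetry, even for a perfectly known detector.

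In this paper we give such a proof with the efficiency left as an *arbitrary unknown function* of time, mass and angles, and with the tagging calibration unknown. It is familiar that an efficiency cancels in an asymmetry. The new result is that the asymmetry alone determines the mixing parameters, the polarization amplitudes and its own dilution.

Sections 2–5 set up the formulae, and Section 6 proves the main result. Section 7 applies it to $\beta_s$. Sections 8–10 treat time-dependent tagging, partial waves and finite mass intervals. All results are analytic statements about exact distributions. We assume $CPT$ invariance, and neglect background, angular resolution and the muon mass.

## 2 Phenomenology of the $B^0_s\to J/\psi K^+K^-$ Decay

We follow the conventions of Ref. [3]. The mass eigenstates are $|B_s^{L,H}\rangle=p|B_s^0\rangle\pm q|\bar B_s^0\rangle$, and

$$\Delta m=m_H-m_L>0,\qquad \Gamma=\tfrac12(\Gamma_L+\Gamma_H),\qquad \gamma\equiv\tfrac12\Delta\Gamma=\tfrac12(\Gamma_L-\Gamma_H).$$

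In the $J/\psi$ rest frame, axis 1 follows the $K^+K^-$ momentum and axis 3 is normal to the kaon plane. The $\mu^+$ direction is $\mathbf n$. A point of the Dalitz plot is given by $\mu=m(K^+K^-)$ and $u=\cos\psi$, where $\psi$ is the kaon helicity angle.

Let the complex vector $\mathbf A(\mu,u)$ be the amplitude for a $B^0_s$ to produce the three linear polarizations of the $J/\psi$. Let $\bar{\mathbf A}$ be the corresponding $\bar B^0_s$ amplitude multiplied by $q/p$. Unless stated otherwise, these are unrelated continuous functions. The partial-wave expansion is [4]

$$\mathbf A=\sum_j\sqrt{\frac{2j+1}{3}}\left(a_0^jP_j(u),\ -\frac{a_\parallel^j\sin\psi\,P_j'(u)}{\sqrt{j(j+1)}},\ \frac{i\,a_\perp^j\sin\psi\,P_j'(u)}{\sqrt{j(j+1)}}\right),\tag{1}$$

where $j=0$ has only the first component and the coefficients depend on $\mu$.

The $CP$ parity is $(-1)^{j+1}$ for the $0$ and $\parallel$ states and $(-1)^j$ for the $\perp$ states. Hence $CP$ acts as

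$$(\Pi\mathbf A)(u)=R\,\mathbf A(-u),\qquad R=\mathrm{diag}(-1,1,-1).$$

We say that there is a *common $\lambda$* if

$$\bar{\mathbf A}=\lambda\,\Pi\mathbf A=\lambda(\mathbf A_+-\mathbf A_-),\qquad\lambda\neq0,\tag{2}$$

where $\mathbf A_\pm$ are the $CP$-even and $CP$-odd parts of $\mathbf A$. Purely mixing-induced $CP$ violation corresponds to $\lambda=e^{2i\beta_s}$.

## 3 Differential Rates

Define

$$\mathbf L=\tfrac12(\mathbf A+\bar{\mathbf A}),\qquad \mathbf H=\tfrac12(\mathbf A-\bar{\mathbf A}),\qquad w=\tfrac12(-\gamma+i\Delta m).$$

Up to a common phase, the amplitudes at time $t$ for an initial $B^0_s$ and $\bar B^0_s$ are $e^{-\Gamma t/2}\mathbf X$ and $(p/q)e^{-\Gamma t/2}\mathbf Y$, with

$$\mathbf X=e^{wt}\mathbf L+e^{-wt}\mathbf H,\qquad \mathbf Y=e^{wt}\mathbf L-e^{-wt}\mathbf H.\tag{3}$$

Our dot product implies no complex conjugation, and "parallel" means linearly dependent over $\mathbb C$. For any two complex vectors we define quadratic forms in $\mathbf n$:

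$$F_{XY}=(\mathbf X\cdot\mathbf n)(\mathbf Y^*\cdot\mathbf n),\qquad Q_{XY}=(\mathbf X\times\mathbf n)\cdot(\mathbf Y^*\times\mathbf n)=(\mathrm{tr}\,F_{XY})\,\mathbf n\cdot\mathbf n-F_{XY}.\tag{4}$$

The two decay rates are proportional to $e^{-\Gamma t}Q_{XX}$ and $e^{-\Gamma t}Q_{YY}$ [3]. Here $Q_{XX}=U+V$ and $Q_{YY}=U-V$, where

$$U=e^{-\gamma t}Q_{LL}+e^{\gamma t}Q_{HH},\qquad V=2\,\mathrm{Re}\left(e^{i\Delta m t}K\right),\qquad K\equiv Q_{LH}.\tag{5}$$

We also write $l=\mathbf L\cdot\mathbf n$, $h=\mathbf H\cdot\mathbf n$ and $\hat U=e^{-\gamma t}F_{LL}+e^{\gamma t}F_{HH}$. Three properties will be used, together with unique factorization of polynomials.

**(a)** *A linear relation among the $Q$'s is equivalent to the same relation among the $F$'s.* The map $F\to Q$ in Eq. (4) multiplies $\mathbf n\cdot\mathbf n$ by $2$ and traceless forms by $-1$, so it is invertible.

**(b)** *A nonzero sum or integral of forms $Q_{XX}$ with nonnegative weights is irreducible as a real polynomial.* Such a form vanishes on at most one real line, whereas a real linear factor would vanish on a plane. Consequently, if it divides a product of real polynomials, it divides one of them.

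**(c)** *If $\mathbf L$ and $\mathbf H$ are not parallel, $F_{LH}$ is not a complex multiple of a nonnegative real form.* Suppose $lh^*=cP$ with $P\ge0$. Then $c\ne0$ and $c^*lh^*=c\,l^*h$. Since $l$ does not divide $h$, we get $l\propto l^*$ and then $h\propto h^*$. Up to phases, $l$ and $h$ are therefore independent real linear forms. Their product changes sign, which is a contradiction.

## 4 Detector Efficiency and Normalization

Let $s=\pm$ be the tag decision. Let $\alpha_s$ and $\bar\alpha_s$ be the rates at which $B^0_s$ and $\bar B^0_s$ mesons are produced and given the tag $s$, with $|p/q|^2$ included in $\bar\alpha_s$. The observed densities are

$$\rho_s=\varepsilon(t,\mu,u,\mathbf n)\,e^{-\Gamma t}\,k_s\,(U+d_sV),\qquad k_s=\alpha_s+\bar\alpha_s,\qquad d_s=\frac{\alpha_s-\bar\alpha_s}{\alpha_s+\bar\alpha_s}.\tag{6}$$

We require only that $\varepsilon$ be common to both tags and positive on the region used. It need not factorize or be charge symmetric.

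The calibration consists of $\kappa=k_+/k_->0$ and $d_\pm$. We assume that the tag is better than a random guess, so that $1\ge d_+>d_-\ge-1$. These three numbers absorb the mistag rates, the production and tagging asymmetries, and $CP$ violation in mixing. They may vary over the Dalitz plot. They do not depend on $\mathbf n$, nor on $t$ except in Section 8.

The probability of the tag, given all the other variables, is

$$p_s=\frac{k_s(U+d_sV)}{k_+(U+d_+V)+k_-(U+d_-V)}.\tag{7}$$

Since $p_++p_-=1$, the product of these probabilities over events is a normalized conditional likelihood. It contains no efficiency and no normalization integral. The width $\Gamma$ also cancels, as does any factor common to $\mathbf L$ and $\mathbf H$. No method can recover these when $\varepsilon$ is arbitrary.

## 5 Time Development

We first include the time resolution. Let the measured time exceed the true time by $\tau$, distributed with a density $\mathcal R(\tau)$ that is independent of $t$, $\mathbf n$ and $s$. The efficiency is taken as a function of the measured time.

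For measured times beyond the support of $\mathcal R$, convolution multiplies $e^{-zt}$ by $m(z)=\int\mathcal R(\tau)e^{z\tau}d\tau$. For a Gaussian this holds up to the tail cut off at zero true time. Applying this to the three terms of Eq. (5) preserves the form of Eq. (6), with

$$\mathbf H\to\zeta\mathbf H,\qquad d_s\to\mathcal D\,d_s,\qquad |\zeta|^2=\frac{m(\Gamma_H)}{m(\Gamma_L)},\qquad \mathcal D\,\zeta^*=\frac{m(\Gamma-i\Delta m)}{m(\Gamma_L)}.\tag{8}$$

The Cauchy–Schwarz inequality gives $\mathcal D\le1$. We assume $\mathcal D>0$, so that the oscillation is not erased. An unbiased Gaussian of width $\sigma$ has $\zeta=e^{2w\Gamma\sigma^2}$, which is close to one. From now on $\mathbf H$ and $d_s$ include these factors. When $\zeta$ is known, it can be divided out at the end.

We next extract what the oscillation alone tells us.

**Reduction.** *Suppose that a primed and an unprimed parameter set give the same $p_+$ on an open set of $(t,\mathbf n)$. Suppose also that $K$ is not a complex multiple of $U(t_0)$ for some $t_0$. Then there are constants $r,c>0$ such that*

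$$\kappa'=\kappa,\qquad\Delta m'=\Delta m,\qquad d_s'=r\,d_s,\qquad U'=c\,U,\qquad rK'=c\,K.\tag{9}$$

The proof uses only Eq. (5) and property (b), so it also holds when the $Q$'s are integrated over $\mu$. Equating the two ratios $p_+/p_-$ and clearing denominators gives

$$(\kappa-\kappa')UU'+(\kappa d_-'-\kappa'd_+')UV'+(\kappa d_+-\kappa'd_-)VU'+(\kappa d_+d_-'-\kappa'd_+'d_-)VV'=0.\tag{10}$$

By analyticity and homogeneity, this holds for all real $t$ and $\mathbf n$. Exponentials with distinct complex exponents are linearly independent, so each oscillation frequency must cancel separately.

1. We have $K\ne0$ by hypothesis. If $K'=0$, Eq. (10) gives $\kappa=\kappa'$ and $d_+=d_-$, which is excluded. So $K'\neq0$.
2. The frequency $\Delta m+\Delta m'$ occurs only in $VV'$, with coefficient $KK'\neq0$. Hence $\kappa d_+d_-'=\kappa'd_+'d_-$, and the last term drops out.
3. The frequency zero now occurs only in $UU'$, so $\kappa'=\kappa$. Step 2 then gives $d'_s=r\,d_s$. The ordering of $d_+$ and $d_-$ makes $r$ positive.
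4. What remains is $(d_+-d_-)(VU'-rV'U)=0$. Therefore $\Delta m'=\Delta m$ and $KU'=rK'U$.
5. At $t=t_0$, the form $U$ divides both $U'\,\mathrm{Re}\,K$ and $U'\,\mathrm{Im}\,K$. By hypothesis it does not divide both $\mathrm{Re}\,K$ and $\mathrm{Im}\,K$. Property (b) gives $U'(t_0)=cU(t_0)$ with $c>0$.
6. Step 4 at $t_0$ gives $rK'=cK$. Step 4 at general $t$ then gives $U'=cU$.

## 6 Symmetries

The functions $U$ and $V$ are unchanged by the *conjugation*

$$(\mathbf L,\mathbf H,\Delta\Gamma)\to(\mathbf H^*,\mathbf L^*,-\Delta\Gamma).\tag{11}$$

This sends $\mathbf A\to\mathbf A^*$ and $\bar{\mathbf A}\to-\bar{\mathbf A}^*$, so a common $\lambda$ becomes $-\lambda^*$. It is the symmetry discussed in Ref. [3]. Our main result is that there is no other.

**Main result.** *Fix a point of the Dalitz plot at which $\mathbf L$ is not parallel to $\mathbf H$. If $\Delta\Gamma=0$, assume also that $\mathbf L$ is not parallel to $\mathbf H^*$. Then $p_+$, on any open set of $(t,\mathbf n)$, determines*

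$$\kappa,\quad d_+,\quad d_-,\quad\Delta m,\quad\Delta\Gamma,\quad\mathbf L,\quad\mathbf H,$$

*up to a common complex factor in $\mathbf L$ and $\mathbf H$ and the conjugation (11).*

Let a primed set give the same $p_+$. No nondegeneracy is assumed of the primed set.

1. By (a) and (c), the Reduction applies. Using (a) again,
$$\hat U'=c\,\hat U,\qquad r\,l'h'^*=c\,lh^*.\tag{12}$$
2. The second relation equates two products of linear forms. So either $l'\propto l$ and $h'\propto h$, or $l'\propto h^*$ and $h'\propto l^*$. Conjugating the primed set turns the second case into the first. We may thus write $l'=al$ and $h'=bh$, with $r\,ab^*=c$.
3. The first relation becomes
$$\left(|a|^2e^{-\gamma't}-c\,e^{-\gamma t}\right)ll^*+\left(|b|^2e^{\gamma't}-c\,e^{\gamma t}\right)hh^*=0.\tag{13}$$
If $ll^*$ and $hh^*$ are not proportional, both brackets vanish. Then $\gamma'=\gamma$ and $|a|^2=|b|^2=c$.
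4. If they are proportional, then $\mathbf L$ is parallel to $\mathbf H^*$, and so $\gamma\neq0$ by hypothesis. Comparing exponents in Eq. (13) gives $\gamma'=\pm\gamma$. In this case conjugation preserves the form found in step 2, so we may take $\gamma'=\gamma$. Again $|a|^2=|b|^2=c$.
5. The modulus of $r\,ab^*=c$ gives $r=1$, and its phase gives $a=b$. This completes the proof.

Step 5 is where the tagger is calibrated. The identity $|F_{LH}|^2=F_{LL}F_{HH}$ fixes the size of the undiluted oscillation, so any deficit measures the dilution.

Neither hypothesis can be dropped. If $\mathbf L$ and $\mathbf H$ are parallel, $V/U$ does not depend on $\mathbf n$, and their common direction is undetermined. If $\gamma=0$ and $hh^*=\nu\,ll^*$, then any $a,b>0$ with $a^2+\nu b^2=1+\nu$ and $r=1/(ab)$ reproduce $p_+$, provided $|rd_s|\le1$.

For a common $\lambda$, the product $\mathbf L\times\mathbf H$ is a nonzero multiple of $\mathbf A_+\times\mathbf A_-$. The condition for the $B^0_s$ therefore does not involve $\beta_s$. For a pure $\phi$ with $a_\parallel a_\perp\ne0$, it holds at every $0<\psi<\pi$.

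Once the parameters are known, Eq. (6) also gives the dependence of $\varepsilon$ on $\mathbf n$ from the signal sample itself.

## 7 Sensitivity to $\beta_s$

Assume a common $\lambda$. At $\psi=\pi/2$, component 2 of $\mathbf A$ is $CP$ even and component 3 is $CP$ odd, whatever waves are present. If both are nonzero,

$$\frac{H_2}{L_2}=\zeta\,\frac{1-\lambda}{1+\lambda},\qquad\frac{L_3}{H_3}=\frac1\zeta\,\frac{1-\lambda}{1+\lambda}.$$

The main result determines both ratios up to conjugation. The resolution cancels in their product:

$$\left(\frac{1-\lambda}{1+\lambda}\right)^2=\left.\frac{H_2L_3}{L_2H_3}\right|_{\psi=\pi/2}.\tag{14}$$

For $\lambda=e^{2i\beta_s}$, the left side is $-\tan^2\beta_s$. The sign of $\beta_s$ follows from $H_2/L_2=-i\zeta\tan\beta_s$ as soon as one knows that $\mathrm{Re}\,\zeta>0$. This means that the effective time offset is less than a quarter of an oscillation period.

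We next compute the statistical cost of Eq. (7). Take $\kappa=\zeta=1$, $d_\pm=\pm D$ with $D<1$, and a true efficiency that is invariant under $(u,\mathbf n)\to(-u,R\mathbf n)$. Up to a common phase,

$$\mathbf L=\cos\beta_s\,\mathbf A_+-i\sin\beta_s\,\mathbf A_-,\qquad\mathbf H=\cos\beta_s\,\mathbf A_--i\sin\beta_s\,\mathbf A_+.\tag{15}$$

Thus $\Pi\mathbf L(\beta_s)=\mathbf L(-\beta_s)$ and $\Pi\mathbf H(\beta_s)=-\mathbf H(-\beta_s)$. Since $R$ is a rotation, the substitution $(s,u,\mathbf n)\to(-s,-u,R\mathbf n)$ acts on both $\rho_s$ and $p_s$ as $\beta_s\to-\beta_s$.

At $\beta_s=0$, the derivative of either log-likelihood with respect to $\beta_s$ is therefore odd under this substitution. The derivatives with respect to $D$, $\Delta m$, the widths and the coefficients of $\mathbf A_\pm$ are even. The Fisher matrix has no entries linking $\beta_s$ to these parameters, so floating them does not raise the Cramér–Rao bound on $\beta_s$.

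Write $\partial$ for the derivative with respect to $\beta_s$ at zero. From $\partial\mathbf L=-i\mathbf H$ and $\partial\mathbf H=-i\mathbf L$,

$$\partial U=4\sinh(\gamma t)\,\mathrm{Im}\,K,\qquad\partial V=-2\sin(\Delta mt)\,(Q_{LL}-Q_{HH}).$$

With $p_s=\frac12(1+sDV/U)$, the information per event is

$$I_{\rm cond}=D^2\left\langle\frac{(U\partial V-V\partial U)^2}{U^2(U^2-D^2V^2)}\right\rangle,\tag{16}$$

where the average is over accepted events.

Compare this with a fit that knows $\varepsilon$ exactly. Its normalization is even in $\beta_s$, so its score is $\partial\ln p_s+\partial\ln U$. The two terms are uncorrelated, because the first has zero mean over $s$. Using $2|K|\le2\sqrt{Q_{LL}Q_{HH}}\le U$, we obtain

$$I_{\rm full}-I_{\rm cond}=16\left\langle\sinh^2(\gamma t)\,\frac{(\mathrm{Im}\,K)^2}{U^2}\right\rangle\le4\left\langle\sinh^2\frac{\Delta\Gamma\,t}{2}\right\rangle.\tag{17}$$

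The loss is of second order in $\Delta\Gamma$. It does not decrease with $D$, so it matters more for a weak tagger.

## 8 Incorporating a Time-Dependent Mistag Rate

The calibration need not even be constant in time.

*Suppose that the real and imaginary parts of $\mathbf L$ and $\mathbf H$ span $\mathbb R^3$. Then the main result still holds when $\kappa(t)>0$ and $d_+(t)>d_-(t)$, with $|d_s|\le1$, are arbitrary unknown functions on an interval of $t$. These functions are themselves determined.*

At fixed $t$, the form $k_s(U+d_sV)$ corresponds under (a) to

$$M_s=\tfrac12k_s\left[(1+d_s)F_{XX}+(1-d_s)F_{YY}\right].$$

1. Some nonzero real vector is orthogonal to both $\mathrm{Re}\,\mathbf X$ and $\mathrm{Im}\,\mathbf X$. On it $F_{XX}=0$, while $F_{YY}>0$ by the spanning condition. The same holds with $X$ and $Y$ exchanged. Hence $aF_{XX}+bF_{YY}$ is nonnegative only for $a,b\ge0$, and it is positive definite for $a,b>0$.
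2. In particular, $M_+$ and $M_-$ are independent. By (b), the numerator and denominator of $p_+/p_-$ have no common factor. Any primed solution therefore has $M'_s=c(t)M_s$ for both $s$.
3. The forms $F_{X'X'}$ and $F_{Y'Y'}$ thus span the same plane as $F_{XX}$ and $F_{YY}$. They are nonnegative and singular, so step 1 makes them multiples of $F_{XX}$ and $F_{YY}$ in some order. The order is fixed, because $d_+>d_-$ makes $M_+/M_-$ a strictly increasing function of $F_{XX}/F_{YY}$ in both parameter sets.
4. At each $t$, then, $\mathbf X'$ is parallel to $\mathbf X$ or to $\mathbf X^*$. By analyticity, one alternative holds for all $t$. Conjugation exchanges the two, so we may assume $\mathbf X'\times\mathbf X\equiv0$.
5. The exponents $\pm(w+w')$ each occur once in this product, so $\mathbf L'=a\mathbf L$ and $\mathbf H'=b\mathbf H$. The remaining terms give
$$\left(a\,e^{(w'-w)t}-b\,e^{(w-w')t}\right)\mathbf L\times\mathbf H=0.$$
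The spanning condition implies $\mathbf L\times\mathbf H\ne0$, so $w'=w$ and $a=b$. Step 2 then fixes $\kappa(t)$ and $d_s(t)$.

For $\kappa=1$ and a symmetric mistag rate $0<\omega<\frac12$, minimizing $M_+/M_-$ gives a closed formula:

$$\frac{\omega(t)}{1-\omega(t)}=\text{the smallest root }\nu\text{ of }\det\left[M_+(t)-\nu M_-(t)\right]=0.\tag{18}$$

Reading a purity from the extreme value of a ratio is a known way to separate mixtures [11]. Here the required pure directions are guaranteed by step 1.

For a pure $\phi$ with a common $\lambda$, the spanning condition requires $\mathrm{Im}(a_\parallel a_0^*)\neq0$. The measured relative phase is compatible with $\pi$ [8]. Section 6, which has no such requirement, is therefore the relevant result at the $\phi$ peak.

## 9 Incorporating the Partial-Wave Expansion

So far the common factor could vary freely with $u$. Now fix $\mu$ and restrict both $\mathbf A$ and $\bar{\mathbf A}$ to spins $j\le J$. In this section and the next, $\Delta\Gamma\neq0$ and $k_s$, $d_s$ and $\zeta$ are constants. By Eq. (1),

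$$\Phi(u)=\left(L_1,\ \frac{L_2}{\sin\psi},\ \frac{L_3}{\sin\psi},\ H_1,\ \frac{H_2}{\sin\psi},\ \frac{H_3}{\sin\psi}\right)$$

is a list of polynomials. The longitudinal entries have degree at most $J$, and the others at most $J-1$. Write $\Phi=G\,\Phi^0$, where $G$ is their greatest common divisor, and let $J_0$ be the highest spin in $\Phi^0$.

*Suppose that $\mathbf L\times\mathbf H$ does not vanish identically in $\psi$. Up to conjugation, the amplitudes that give the same $p_+$ are exactly*

$$\Phi'=G'\,\Phi^0,\qquad G'\ne0\text{ a polynomial of degree at most }J-J_0.\tag{19}$$

1. The main result applies at all but finitely many $u$. The sign of $\Delta\Gamma'$ selects the same branch at each of them. After conjugating if necessary, we obtain the polynomial identities $\Phi'_i\Phi^0_k=\Phi'_k\Phi^0_i$.
2. Choose polynomials $b_i$ with $\sum_ib_i\Phi^0_i=1$. Then $\Phi'=G'\Phi^0$ with $G'=\sum_ib_i\Phi_i'$. The spin limit bounds the degree of $G'$.
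3. Conversely, every such $G'$ cancels in Eq. (7).

Thus the waves are unique, up to a constant and conjugation, exactly when spin $J$ is present and the six polynomials have no common root. The hypothesis forces $J_0\ge1$, so this is always the case for $J=1$. In particular, the $S$–$P$ phase is determined up to conjugation at each mass. The method of Ref. [6] for fixing the sign of $\Delta\Gamma$ therefore remains available.

If $\varepsilon$ is known, the sum $\rho_++\rho_-$ also fixes $\Gamma$, and fixes $|G(u)|^2$ up to a constant. Then $G'$ can differ from $G$ only by a constant and by conjugation of nonreal roots. If the conjugate pairs occur in $G$ with total multiplicities $m_i$, there are

$$\prod_i(m_i+1)\le2^{J-1}$$

solutions for each sign of $\Delta\Gamma$.

A common $\lambda$ implies $G(-u)\propto G(u)$, by Eq. (2). For $J\le2$ this leaves only $G=1$ or $G=u$, so with known efficiency there is no extra solution. Extra solutions first occur at $J=3$. To obtain one, multiply any $S$- and $P$-wave amplitude by $u^2-v$ with $v$ nonreal, and replace $v$ by $v^*$.

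These ambiguities are of Barrelet's type [12], and related questions have been studied for photoproduction [13]. The common-divisor criterion and the root count are known for factorizations of a fully measured rank-one matrix polynomial [14]. The main result is what makes that reasoning applicable to a diluted ratio of rates.

## 10 Incorporating a Finite Interval in $m(K^+K^-)$

Suppose that $\mu$ is integrated out, and that within the interval $\varepsilon=W(\mu)\,\varepsilon(t,u,\mathbf n)$. The weight $W\ge0$ may be unknown and may include the mass resolution. Each $F_{XY}$ is replaced by $\int WF_{XY}\,d\mu$, which need not factorize into linear forms. The Reduction remains valid.

Consider models in which the highest wave $J\geq1$ is present and all its amplitudes share one unknown line shape $g(\mu)$, with $\int W|g|^2d\mu=1$. The lower waves are arbitrary functions of $\mu$. Introduce the variables $\boldsymbol\xi=(un_1,\ n_2\sin\psi,\ n_3\sin\psi)$. Equation (1) gives

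$$\mathbf L\cdot\mathbf n=u^{J-1}\left[g(\mu)\,\mathbf L^{(J)}\cdot\boldsymbol\xi+\text{negative powers of }u\right],\tag{20}$$

and likewise for $\mathbf H$. The components of $\mathbf L^{(J)}$ and $\mathbf H^{(J)}$ are fixed nonzero multiples of the spin-$J$ amplitudes.

*If $\mathbf L^{(J)}$ and $\mathbf H^{(J)}$ are not parallel, the mass-integrated $p_+$ determines $\kappa$, $d_\pm$, $\Delta m$, $\Delta\Gamma$, $\mathbf L^{(J)}$ and $\mathbf H^{(J)}$, up to a common factor in the two vectors and conjugation.*

1. As forms in $\boldsymbol\xi$, the $u^{2-2J}F_{XY}$ are polynomials in $1/u$. Their constant terms are $ll^*$, $hh^*$ and $lh^*$, where now $l=\mathbf L^{(J)}\cdot\boldsymbol\xi$ and $h=\mathbf H^{(J)}\cdot\boldsymbol\xi$.
2. By (c), some $2\times2$ minor of the coefficients of $F_{LH}$ and $\hat U(t_0)$, so rescaled, is nonzero at $1/u=0$. The Reduction therefore applies at all but finitely many $u$. It gives $\hat U'=c(u)\hat U$ and $rF'_{LH}=c(u)F_{LH}$, with $r$ constant.
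3. Choose a coefficient of $u^{2-2J}\hat U(t_0)$ that has a nonzero constant term. Dividing the primed coefficient by it shows that $c$ is a rational function of $1/u$, regular at zero.
4. The constant terms therefore obey Eq. (12), with $c>0$ because the primed wave $J$ is present. Steps 2–5 of Section 6 complete the proof.

For $J=1$ the $S$-wave parameters are determined as well. The coefficients of $\xi_2^2$ and $\xi_3^2$ in $\hat U$ and $\hat U'$ do not depend on $u$, and in $\hat U$ they are not both zero. So $c$ is constant, and we can normalize the two solutions to have equal $P$ waves.

Let $L_S(\mu)$ and $H_S(\mu)$ be the $S$-wave parts of $L_1$ and $H_1$. Define the overlaps $\sigma_L=\int Wg^*L_S\,d\mu$ and $\sigma_H=\int Wg^*H_S\,d\mu$. Then

$$F_{LH}=lh^*+\frac{\xi_1}{u}\left(l\,\sigma_H^*+\sigma_Lh^*\right)+\frac{\xi_1^2}{u^2}\int WL_SH_S^*\,d\mu,\tag{21}$$

with similar expressions for $F_{LL}$ and $F_{HH}$. All three forms are determined, since $\Delta\Gamma\neq0$ separates the two terms of $\hat U$. The terms in $1/u^2$ fix the integrated $S$-wave bilinears.

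For the differences $a=\sigma_L'-\sigma_L$ and $b=\sigma_H'-\sigma_H$, the terms in $1/u$ give

$$a^*l+a\,l^*=0,\qquad b^*l+a\,h^*=0.$$

If $a\ne0$, these imply $l^*\propto l\propto h^*$, so that $l\propto h$, which is excluded. Hence $a=b=0$.

The $S$-wave fraction and the complex $S$–$P$ overlap are therefore fixed up to conjugation. This includes the coherence factor that Ref. [8] computes from line-shape models. Any symmetry of the full likelihood is also a symmetry of $p_+$. It follows that the conjugation found in Ref. [3] is the *only* nontrivial symmetry of their mass-integrated likelihood, whenever the $P$ wave has both $CP$ components.

Finally, for a common $\lambda=e^{2i\beta_s}$, no assumption about line shapes or spins is needed. At $\psi=\pi/2$, let $E=\int W|A_2|^2d\mu$ and $O=\int W|A_3|^2d\mu$. Assume that $E,O>0$ and $F_{LH}\neq0$. By Eqs. (8) and (15), the coefficients of $n_2^2$ and $n_3^2$ are

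$$\begin{aligned}F_{LL}^{22}&=E\cos^2\beta_s,&F_{HH}^{22}&=|\zeta|^2E\sin^2\beta_s,&F_{LH}^{22}&=\tfrac i2\zeta^*E\sin2\beta_s,\\F_{LL}^{33}&=O\sin^2\beta_s,&F_{HH}^{33}&=|\zeta|^2O\cos^2\beta_s,&F_{LH}^{33}&=-\tfrac i2\zeta^*O\sin2\beta_s.\end{aligned}$$

The two entries of $F_{LH}$ either both vanish or have a negative ratio, while those of $\hat U$ are positive. So $F_{LH}$ is not a multiple of $\hat U$, and the Reduction applies. It determines $F_{LL}$ and $F_{HH}$ up to a common factor and conjugation, and $F_{LH}$ up to a positive factor. Thus

$$\tan^4\beta_s=\left.\frac{F_{HH}^{22}\,F_{LL}^{33}}{F_{LL}^{22}\,F_{HH}^{33}}\right|_{\psi=\pi/2}.\tag{22}$$

For $\mathrm{Re}\,\zeta>0$, the sign of $\sin2\beta_s$ is that of $\mathrm{Im}\,F_{LH}^{22}$. Only the ambiguity $\beta_s\to\pi/2-\beta_s$ remains.

## 11 Conclusion

We have determined the symmetries of the flavor-tagged decay $B^0_s\to J/\psi K^+K^-$ for arbitrary partial waves and direct $CP$ violation, with the efficiency and the tagging calibration unknown. Outside an explicit degenerate set, they consist of complex conjugation and a factor common to all amplitudes at each point of the Dalitz plot. For a finite number of waves, that factor is classified by Eq. (19). Equation (7) gives a likelihood with no normalization integral, and Eqs. (14) and (22) give $\beta_s$ without an efficiency map, a mistag calibration or a resolution model.

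The method gives up $\Gamma$ and the information in the untagged distribution. Equation (17) bounds the resulting loss for $\beta_s$ at the $CP$-conserving point. We expect a much larger loss for $\Delta\Gamma$ and the polarization fractions. We have not studied the behavior of such a fit in finite samples or with background.

## References

[1] A. S. Dighe, I. Dunietz, H. J. Lipkin and J. L. Rosner, Phys. Lett. B 369 (1996) 144 [hep-ph/9511363].

[2] I. Dunietz, R. Fleischer and U. Nierste, Phys. Rev. D 63 (2001) 114015 [hep-ph/0012219].

[3] F. Azfar et al., JHEP 11 (2010) 158 [arXiv:1008.4283].

[4] L. Zhang and S. Stone, Phys. Lett. B 719 (2013) 383 [arXiv:1212.6434].

[5] B. Bhattacharya, A. Datta and D. London, arXiv:1209.1413; X. Liu, W. Wang and Y. Xie, Phys. Rev. D 89 (2014) 094010 [arXiv:1309.0313].

[6] Y. Xie, P. Clarke, G. Cowan and F. Muheim, JHEP 09 (2009) 074 [arXiv:0908.3627]; R. Aaij et al. (LHCb), Phys. Rev. Lett. 108 (2012) 241801 [arXiv:1202.4717].

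[7] B. Dey, arXiv:1505.02873.

[8] R. Aaij et al. (LHCb), Phys. Rev. Lett. 132 (2024) 051802 [arXiv:2308.01468].

[9] R. Aaij et al. (LHCb), arXiv:2608.14119.

[10] P. Clarke, C. McLean and A. Osorio-Oliveros, LHCb-2007-101; see also B. Adeva et al. (LHCb), arXiv:0912.4179.

[11] E. M. Metodiev and J. Thaler, Phys. Rev. Lett. 120 (2018) 241602 [arXiv:1802.00008], and references therein.

[12] E. Barrelet, Nuovo Cim. A 8 (1972) 331.

[13] W. A. Smith et al. (JPAC), arXiv:2306.17779; J. Guo et al., arXiv:2506.15128.

[14] K. Usevich, J. Flamant, M. Clausel and D. Brie, arXiv:2308.15106.
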